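\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Coifman--Fefferman inequality for matrix weights]{A characterization of the Coifman--Fefferman inequality for matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $1<p<\infty$, we characterize the matrix weights $W$ for which Calder\'on--Zygmund operators are controlled in $L^p(W)$ by the Christ--Goldberg maximal function. It is necessary and sufficient that the scalar weights $|W^{1/p}v|^p$ satisfy Muckenhoupt's $C_p$ condition uniformly in $v$. The same condition characterizes the matrix weighted Fefferman--Stein inequality for the sharp function. The dependence on the $C_p$ constant is optimal, and $W$ may be degenerate. We also show that the estimate for singular integrals cannot be uniform in the size of the matrices.
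\end{abstract}

\maketitle

\section{Introduction}

A weight $w$ on $\R^d$ is in the class $A_\infty$ when
\[
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)<\infty,
\]
where $M$ is the Hardy--Littlewood maximal operator. For such weights R. Coifman and C. Fefferman \cite{CF} proved that a Calder\'on--Zygmund operator $T$ satisfies
\begin{equation}\label{eq:CF}
\|Tf\|_{L^p(w)}\le c\,\|Mf\|_{L^p(w)},\qquad 1<p<\infty.
\end{equation}
B. Muckenhoupt \cite{Mu} found that $A_\infty$ is not necessary. He showed that \eqref{eq:CF} for the Hilbert transform implies the weaker $C_p$ condition
\[
w(E)\le c\Big(\frac{|E|}{|Q|}\Big)^\delta\int_{\R^d}(M\chi_Q)^pw,\qquad E\subseteq Q,
\]
and he conjectured the converse. E. Sawyer \cite{Sa} extended the necessity to the Riesz transforms and proved that $C_{p+\varepsilon}$ is sufficient. K. Yabuta \cite{Ya} did the same for the Fefferman--Stein inequality $\|f\|_{L^p(w)}\le c\|f^\#\|_{L^p(w)}$. Later developments include \cite{CLPR,CLRT,Le2} and the work of J. Canto \cite{Ca}, who showed that $C_p$ is the finiteness of
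\[
[w]_{C_p}=\sup_Q\frac{\int_QM(w\chi_Q)}{\int_{\R^d}(M\chi_Q)^pw}.
\]
(The quotient is read as $0$ if the denominator is $0$ or $\infty$.) Muckenhoupt's conjecture has very recently been settled by A. Lerner and S. Ombrosi \cite{LO}.

We now pass to vector valued functions. In this paper a matrix weight is a locally integrable function $W$ on $\R^d$ whose values are positive semidefinite $n\times n$ matrices, and
\[
\|f\|_{L^p(W)}=\Big(\int_{\R^d}|W^{1/p}(x)f(x)|^p\,dx\Big)^{1/p}.
\]
The matrix $A_p$ theory is due to F. Nazarov, S. Treil and A. Volberg \cite{TV,NT,Vo}. M. Christ and M. Goldberg \cite{CG,Go} found the maximal function suited to it. The quantitative theory rests on the convex body domination of \cite{NPTV} and on the constant
\[
[W]_{A^{sc}_{p,\infty}}=\sup_{v\in\Cn}\big[|W^{1/p}v|^p\big]_{A_\infty}.
\]
With these tools J. Isralowitz, S. Pott and I. P. Rivera-R\'ios \cite{IPR} obtained the sharp $A_1$ and $A_q$ bounds, $q<p$, for maximal functions, Calder\'on--Zygmund operators and commutators. The $A_p$ bounds of \cite{NPTV,CIM} are now known to be sharp as well \cite{DPTV,JQWX}.

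In \cite{IPR} the bound for a singular integral is the bound for the maximal function times a power of an $A_\infty$ constant. This leads to the matrix form of Muckenhoupt's question: for which $W$ are singular integrals controlled by the maximal function? The closest work that we know of is due to P. Muller and I. P. Rivera-R\'ios \cite{MR}, who proved matrix Coifman--Fefferman estimates under sufficient conditions of $A_\infty$ and of $C_p$ type. Here we give a necessary and sufficient condition.

\section{Main Results}\label{sec:main}

Fix $1<p<\infty$. We write $\av g_Q$ for the average of $g$ over a cube $Q$, and
\[
\rho_x(v)=|W^{1/p}(x)v|,\qquad w_v(x)=\rho_x(v)^p,\qquad \rho_Q(v)=\av{w_v}_Q^{1/p}.
\]

\begin{defn}
A matrix weight $W$ belongs to $C_p^{sc}$ if $[W]_{C_p^{sc}}=\sup_{v\in\Cn}[w_v]_{C_p}<\infty$.
\end{defn}

Clearly $[W]_{C_p^{sc}}\le[W]_{A^{sc}_{p,\infty}}$. As usual in this setting, the weight is built into the maximal functions:
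\begin{gather*}
\M_Wf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)f(y)|\,dy=\sup_{Q\ni x}\av{\rho_x(f)}_Q,\\
\M'_Wf(x)=\sup_{Q\ni x}\av{\rho_Q(f)}_Q,\qquad
\M^\#_Wf(x)=\sup_{Q\ni x}\av{\rho_x(f-\av f_Q)}_Q.
\end{gather*}
For invertible $W$, replacing $f$ by $W^{-1/p}f$ turns the first two, up to constants, into the operators $M_{W,p}$ and $M'_{W,p}$ of \cite{Go,IPR}. Calder\'on--Zygmund operators are $L^2$ bounded, have Dini continuous kernels and act componentwise.

\begin{thm}\label{thm:char}
Let $W$ be a matrix weight. The following are equivalent, each inequality being required for all $f\in L^\infty_c(\R^d;\Cn)$ with a constant independent of $f$.
\begin{itemize}
\item[(a)] $W\in C_p^{sc}$.
\item[(b)] $\|Tf\|_{L^p(W)}\le c_T\|\M_Wf\|_p$ for every Calder\'on--Zygmund operator $T$.
\item[(c)] The inequality in {\rm(b)} holds for the Riesz transforms $R_1,\dots,R_d$.
\item[(d)] $\|f\|_{L^p(W)}\le c\|\M_W^\#f\|_p$.
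\item[(e)] $\|\M'_Wf\|_p\le c\|\M_Wf\|_p$.
\end{itemize}
\end{thm}

For $n=1$ the implication (a)$\Rightarrow$(b) is Muckenhoupt's conjecture, for which the credit belongs to \cite{LO}. Our proof does not use the scalar case.

From now on $\Gamma=1+[W]_{C_p^{sc}}$. The constants in $\lesssim$ and $\simeq$ may depend on $n,d,p$, on $T$ and on the sparseness constant, but never on $W$. Sparse families are recalled in Section \ref{sec:cbd}.

\begin{thm}\label{thm:quant}
Let $W\in C_p^{sc}$ and $f\in L_c^\infty(\R^d;\Cn)$. For every sparse family $\Sp$,
\begin{equation}\label{eq:sparse}
\Big\|\sum_{Q\in\Sp}\av{\rho_x(f)}_Q\chi_Q(x)\Big\|_{L^p(dx)}\lesssim\Gamma\|\M_Wf\|_p,\qquad
\sum_{Q\in\Sp}\int_Q\av{\rho_x(f)}_Q^p\,dx\lesssim\Gamma\|\M_Wf\|_p^p.
\end{equation}
Moreover, for every Calder\'on--Zygmund operator $T$,
\begin{align}
\|Tf\|_{L^p(W)}&\lesssim\Gamma\,\|\M_Wf\|_p,\label{eq:T}\\
\|f\|_{L^p(W)}&\lesssim\Gamma\,\|\M^\#_Wf\|_p,\label{eq:FS}\\
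\|\M'_Wf\|_p&\lesssim\Gamma^{1/p}\|\M_Wf\|_p.\label{eq:Mprime}
\end{align}
The powers of $\Gamma$ in \eqref{eq:T}--\eqref{eq:Mprime} are optimal.
\end{thm}

Since degenerate weights are allowed, we also obtain scalar results for commutators, by the device of \cite{IPR} of reading a commutator as a vector valued operator. Let $T_b^mf(x)=T\big((b(x)-b)^mf\big)(x)$. The symbol $b$ need not be in $BMO$.

\begin{cor}\label{cor}
Suppose that $(1+|b|)^{mp}w$ is locally integrable and that $[\,|P(b)|^pw\,]_{C_p}\le N$ for all polynomials $P$ of degree at most $m$. If $f$ and $b^mf$ are bounded with compact support, then
\[
\|T_b^mf\|_{L^p(w)}\le c_{m,d,p,T}(1+N)\Big\|\sup_{Q\ni x}\frac1{|Q|}\int_Q|b(x)-b(y)|^m|f(y)|\,dy\Big\|_{L^p(w)}.
\]
\end{cor}

Although $C_p^{sc}$ is tested one direction at a time, its sufficiency is a finite dimensional phenomenon, even for diagonal weights.

\begin{thm}\label{thm:dim}
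Let $d=1$ and let $H$ be the Hilbert transform. There is a constant $c_p$ with the following property. For every integer $K\ge1$ there are $n$, a diagonal $n\times n$ weight $W$ and $f\in L_c^\infty(\R;\Cn)$ such that
\[
[W]_{C_p^{sc}}\le c_p,\qquad\|\M_Wf\|_p\le c_p,\qquad\|Hf\|_{L^p(W)}\ge\sqrt K/c_p.
\]
For a suitable $\frac14$-sparse family, the first norm in \eqref{eq:sparse} is at least $K/4$.
\end{thm}

The classical arguments for \eqref{eq:CF} sort cubes by the size of $\av{|f|}_Q$. No such ordering is available here, because $\av{\rho_x(f)}_Q$ depends on $x$. Instead, in Section \ref{sec:cbd} we replace $f$ by finitely many vectors that reproduce its averages in all seminorms at once. In Section \ref{sec:weights} we regard the tails $\int(M\chi_Q)^pw_v$ as a monotone family of seminorms in $v$, and show that $C_p$ acts like $A_\infty$ once the normalized tail has doubled. The scales at which it has not yet doubled are handled in Section \ref{sec:proofs} by an estimate that holds for every matrix weight and uses the finite dimension (Lemma \ref{lem:chains}). That section contains the proofs of all the results above.

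\section{Convex body domination and discretization of averages}\label{sec:cbd}

We use dyadic lattices $\D$ in the sense of \cite{LN}. In particular, any bounded set lies in a cube of $\D$. The parent of $A\in\D$ is denoted by $\widehat A$. By the three lattice theorem \cite[Theorem 3.1]{LN}, $\{3A:A\in\D\}$ is a union of $3^d$ lattices.

A family $\Sp\subseteq\D$ is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\Sp$, with $|E_Q|\ge\eta|Q|$. The $\Sp$-children of $Q$ are the maximal cubes of $\Sp$ strictly contained in $Q$. A nonnegative sequence $(c_A)_{A\in\D}$ is \emph{Carleson} if $\sum_{A\subseteq B}c_A|A|\le|B|$ for all $B\in\D$. Then $c_A\le1$, and we put
\[
N_R=\sum_{A\subseteq R}c_A\chi_A.
\]
Expanding the power and summing from the smallest cube upwards gives $\int N_R^k\le k!\,|R|$. Hence
\begin{equation}\label{eq:JN}
|\{N_R>K\}|\le2e^{-K/2}|R|.
\end{equation}

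We need the following consequence of convex body domination.

\begin{thm}[\cite{NPTV}; see also {\cite[Section 3]{IPR}}]\label{thm:NPTV}
Let $T$ be a Calder\'on--Zygmund operator and $f\in L_c^\infty(\R^d;\Cn)$. There are $3^d$ families $\Sp_j$, each $\eta_d$-sparse in some lattice, such that for a.e. $x$ and every seminorm $\rho$,
\[
\rho(Tf(x))\lesssim\sum_j\sum_{Q\in\Sp_j}\av{\rho(f)}_Q\chi_Q(x).
\]
\end{thm}

In the rest of this section $V$ is a subspace of $\Cn$, and seminorms are defined on $V$. The next two lemmas are forms of Auerbach's lemma; see \cite{LL} for a related use.

\begin{lem}\label{lem:auer}
Let $\mu$ be a measure, $0<r<\infty$ and $g\in L^r(\mu;V)$. There are $v_1,\dots,v_n\in V$ and scalar functions $\gamma_i$ with $\|\gamma_i\|_{L^r(\mu)}\le1$ such that $g=\sum_i\gamma_iv_i$ a.e. and $\rho(v_i)\le\|\rho(g)\|_{L^r(\mu)}$ for every seminorm $\rho$. In particular, if $r\ge1$,
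\begin{equation}\label{eq:auer}
\max_i\rho(v_i)\le\|\rho(g)\|_{L^r(\mu)}\le\sum_i\rho(v_i).
\end{equation}
\end{lem}

\begin{proof}
In the unit ball of the finite dimensional space $\{\xi(g):\xi\in V^*\}\subseteq L^r(\mu)$, choose a basis $(\gamma_i)$ whose determinant has maximal modulus. By Cramer's rule the coordinates of any $h$ in this basis are bounded by $\|h\|_r$. Write $g=\sum\gamma_iv_i$, adding zero terms if necessary. Then $|\xi(v_i)|\le\|\xi(g)\|_r$ for all $\xi$. Now take $\xi$ with $|\xi|\le\rho$ and $\xi(v_i)=\rho(v_i)$.
\end{proof}

\begin{lem}\label{lem:pigeon}
If the seminorms $\sigma_1,\dots,\sigma_I,\rho$ satisfy $\sum_i\sigma_i^p\le\rho^p$, then $\sigma_i^p\le n^pI^{-1}\rho^p$ for some $i$.
\end{lem}

\begin{proof}
Passing to a quotient, we may assume that $\rho$ is a norm. Let $(e_k)$ be an Auerbach basis for it. Then $\sigma_i(v)\le\rho(v)\sum_k\sigma_i(e_k)$, and $\sum_i\big(\sum_k\sigma_i(e_k)\big)^p\le n^{p-1}\sum_k\rho(e_k)^p\le n^p$.
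\end{proof}

Fix $q=\frac{p+1}2$, so that $1<q<p$. A \emph{configuration} in $V$ is a finite set $Z$ together with a cube $Q_z$ and a vector $v_z\in V$ for each $z\in Z$. For a cube $A$, a set $Y\subseteq Z$ and a seminorm $\rho$, we put
\[
Z(A)=\{z:Q_z\subseteq A\},\qquad\rho(Y)=\Big(\sum_{z\in Y}\rho(v_z)^q\Big)^{1/q}.
\]
Thus $\rho(Y)^q$ is additive in $Y$, and $\rho(Y)^p$ is superadditive. The aim of this section is the following result.

\begin{thm}\label{thm:disc}
Let $\Sp\subset\D$ be finite and $f\in L_c^\infty(\R^d;V)$. There is a configuration in $V$, with all $Q_z\in\Sp$, such that
\[
\rho(Z(Q))\simeq\int_Q\rho(f)\qquad\text{for every }Q\in\Sp\text{ and every seminorm }\rho.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:disc}}
We use a change of density in the spirit of D. Lewis \cite{Lw}, chosen so as to be monotone in the cube. For $Q\in\Sp$ and $y\in Q$, let
\[
\ell_Q(y)=\sup\Big\{|\xi(f(y))|:\ \xi\in V^*,\ \int_Q|\xi(f)|\le1\Big\}.
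\]
This function is positive where $f\ne0$, and $\ell_Q\le\ell_R$ on $R$ if $R\subseteq Q$. Lemma \ref{lem:auer}, applied to $f\in L^1(Q,dy)$, gives $\ell_Q\le\sum_i|\gamma_i|$ a.e., so $\int_Q\ell_Q\le n$. By the Hahn--Banach theorem, $\rho(f(y))\le\ell_Q(y)\int_Q\rho(f)$ whenever $\ell_Q(y)<\infty$.

Let $\kappa_Q=\ell_Q^{1-q}$ on $Q\cap\{f\ne0\}$, and $\kappa_Q=0$ elsewhere. The last inequality and H\"older's inequality give, respectively,
\begin{equation}\label{eq:density}
\int\rho(f)^q\kappa_Q\le\Big(\int_Q\rho(f)\Big)^q\le n^{q-1}\int\rho(f)^q\kappa_Q.
\end{equation}
Let $d_Q=\kappa_Q-\sum_R\kappa_R$, where $R$ runs over the $\Sp$-children of $Q$. By monotonicity $d_Q\ge0$, and $\sum_{R\in\Sp,\,R\subseteq Q}d_R=\kappa_Q$. Lemma \ref{lem:auer}, applied to $f\in L^q(d_Q\,dy)$, gives vectors $v_{(Q,i)}\in V$ with
\[
\sum_{i=1}^n\rho(v_{(Q,i)})^q\simeq\int\rho(f)^qd_Q.
\]
Take $Z=\Sp\times\{1,\dots,n\}$ and $Q_{(Q,i)}=Q$. Then $\rho(Z(Q))^q\simeq\int\rho(f)^q\kappa_Q$, and \eqref{eq:density} completes the proof. \qed

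\section{The reverse H\"older inequality. $C_p^{sc}$ weights and their tails}\label{sec:weights}

We use the sharp reverse H\"older inequality for $C_p$ weights.

\begin{lem}[Canto \cite{Ca}]\label{lem:RH}
There is $c=c_{d,p}$ such that, if $[w]_{C_p}<\infty$ and $\varepsilon=\frac1{c(1+[w]_{C_p})}$, then for every cube $Q$,
\[
\av{w^{1+\varepsilon}}_Q^{\frac1{1+\varepsilon}}\le\frac c{|Q|}\int_{\R^d}(M\chi_Q)^pw.
\]
\end{lem}

From now on $V$ is the subspace of those $v\in\Cn$ for which $\int w_v(x)(1+|x|)^{-dp}dx<\infty$. Given a lattice $\D$ and $A\in\D$, define a seminorm on $V$ by
\[
\|v\|_A^p=\sum_{B\in\D,\ B\supseteq A}\frac{w_v(3B)}{|B|^p}\simeq\frac1{|A|^p}\int_{\R^d}(M\chi_A)^pw_v.
\]
These seminorms grow as the cube shrinks, and $\|v\|_{\widehat A}\le\|v\|_A\lesssim\|v\|_{\widehat A}$. If $W\in C_p^{sc}$, then by Lemma \ref{lem:RH} and H\"older's inequality there is $\delta\simeq1/\Gamma$ such that
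\begin{equation}\label{eq:Cp}
w_v(E)\lesssim\Big(\frac{|E|}{|R|}\Big)^\delta|R|^p\|v\|_R^p,\qquad E\subseteq R\in\D,\quad v\in V.
\end{equation}
We may assume that $\delta\le\min\{1,d(p-1)\}$.

The next lemma is the only place where \eqref{eq:Cp} is used. Its point is that no tail appears on the right hand side.

\begin{lem}\label{lem:local}
Let $W\in C_p^{sc}$, $v\in V$, $A\in\D$ and $K\ge1$, and let a Carleson sequence be given. Let $\Omega$ be the union of the sets $\{N_R>K\}$ over all $R\in\D$ with $R\subseteq A$ and $\|v\|_R^p>2\|v\|_A^p$. Then
\[
w_v(\Omega)\lesssim e^{-\delta K/2}w_v(3A).
\]
\end{lem}

\begin{proof}
Let $\tau=\|v\|_A^p$. We may assume $\tau>0$, since otherwise $w_v=0$ a.e. For $s>0$, let $\mathcal B_s$ be the family of dyadic $B\subseteq A$ with $w_v(3B)>s|B|^p$. Selecting greedily by size, we find $B_j\in\mathcal B_s$ with disjoint triples such that each $B\in\mathcal B_s$ lies in some $7B_j$. Since $p>1$, the sum of $|B|^p$ over all dyadic $B\subseteq7B_j$ is $\lesssim|B_j|^p$. Therefore
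\begin{equation}\label{eq:vitali}
\sum_{B\in\mathcal B_s}|B|^p\lesssim\frac{w_v(3A)}s.
\end{equation}

Let $\mathcal R$ be the family of maximal $R\subseteq A$ with $\|v\|_R^p>2\tau$. For $R\in\mathcal R$ we have $\|v\|_R^p\lesssim\tau$ by maximality, and $\sum_{R\subseteq B\subsetneq A}w_v(3B)|B|^{-p}>\tau$. Put $\theta=2^{-d(p-1)/2}$ and $s_k=(1-\theta)\theta^k\tau$. Then for some $k\ge0$ the $k$-th ancestor of $R$ is in $\mathcal B_{s_k}$. The sum of $|R|^p$ over all $k$-th descendants $R$ of a cube $B$ is $\theta^{2k}|B|^p$. So \eqref{eq:vitali} gives
\[
\sum_{R\in\mathcal R}|R|^p\|v\|_R^p\lesssim\tau\sum_{k\ge0}\theta^{2k}\frac{w_v(3A)}{s_k}\lesssim w_v(3A).
\]
Since $\Omega=\bigcup_{R\in\mathcal R}\{N_R>K\}$, the lemma follows from \eqref{eq:JN} and \eqref{eq:Cp}.
\end{proof}

\section{Proofs of the $C_p$ estimates}\label{sec:proofs}

\subsection{Estimates for configurations}
Fix a configuration in $V$. For a cube $A$ put
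\[
t_A(x)=\frac{\rho_x(Z(A))}{|A|}\chi_A(x),\qquad\text{and let}\qquad\E=\sup_\D\sum_{A\in\D}\|t_A\|_p^p,
\]
where the supremum runs over all lattices. This energy is finite, because $Z$ is finite, $v_z\in V$, and $\sum_{A\supseteq Q_z}|A|^{-p}\chi_A\lesssim|Q_z|^{-p}(M\chi_{Q_z})^p$. By the three lattice theorem, every lattice satisfies
\begin{equation}\label{eq:triple}
\sum_{B\in\D}\frac1{|B|^p}\int_{3B}\rho_x(Z(B))^p\,dx\lesssim\E.
\end{equation}

\begin{prop}\label{prop}
Let $W\in C_p^{sc}$.
\begin{itemize}
\item[(i)] Let $0\le F\in L^p$. If every lattice $\D$ carries a Carleson sequence such that $t_A^p\le c_AF^p$ for all $A\in\D$, then $\E\lesssim\Gamma\|F\|_p^p$.
\item[(ii)] For every sparse family $\Sp$ we have $\big\|\sum_{Q\in\Sp}t_Q\big\|_p\lesssim\Gamma^{1/p'}\E^{1/p}$.
\end{itemize}
\end{prop}

Fix a lattice $\D$; all cubes in the following lemmas belong to it. Let
\[
Y(A)=Z(\widehat A)\setminus Z(A).
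\]
By \eqref{eq:auer} for the counting measure, there are $u_{A,i}\in V$ with $\max_i\rho(u_{A,i})\le\rho(Y(A))\le\sum_i\rho(u_{A,i})$ for all $\rho$. Put
\[
a_{A,i}(x)=\frac{\rho_x(u_{A,i})}{|A|}\chi_A(x).
\]
If $x\in A$, then $Z(A)$ is the union of the sets $Y(P)$ with $x\in P\subsetneq A$. Hence
\begin{equation}\label{eq:ta}
t_A\le\sum_{i=1}^n\sum_{P\subsetneq A}\frac{|P|}{|A|}a_{P,i}.
\end{equation}
We fix $i$ and drop it from the notation. By \eqref{eq:triple},
\begin{equation}\label{eq:a}
\sum_A\|a_A\|_p^p\le\sum_A\frac{w_{u_A}(3A)}{|A|^p}\lesssim\E.
\end{equation}
For $Y\subseteq Z$, the symbol $\|Y\|_A$ means $\rho(Y)$ with $\rho=\|\cdot\|_A$. The next two lemmas hold for every matrix weight.

\subsubsection{A packing estimate}
The sum of $\|Z(A)\|_A^p$ over all $A$ is not controlled by $\E$, since one vector may be counted at many scales. It is controlled if at each splitting we count only the smaller part.

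\begin{lem}\label{lem:pack}
We have $\sum_A\min\{\|Y(A)\|_A,\|Z(A)\|_A\}^p\lesssim\E$.
\end{lem}

\begin{proof}
Put
\[
\Psi_A(Y)=\sum_{B\supseteq A}\frac1{|B|^p}\int_{3B}\rho_x(Y)^p\,dx.
\]
If $v_1,\dots,v_n$ represent $Y$ as in \eqref{eq:auer}, then both $\Psi_A(Y)^{1/p}$ and $\|Y\|_A$ lie between $\max_j\|v_j\|_A$ and $\sum_j\|v_j\|_A$. Thus
\begin{equation}\label{eq:Psi}
n^{-p}\Psi_A(Y)\le\|Y\|_A^p\le n^p\Psi_A(Y).
\end{equation}

Let $s(A)=\|Z(A)\|_A$, and fix $\Lambda\ge2$ with $n^{2p}\Lambda^{q-p}\le\frac12$. For $j\in\mathbb Z$, let $\mathcal L_j$ be the family of minimal cubes with $s(A)>\Lambda^j$. Every cube with $s(A)>\Lambda^j$ contains a member of $\mathcal L_j$, because $Z(A)$ is empty for small $A$. The family $\mathcal L=\bigcup_j\mathcal L_j$ is finite: if $A_0$ contains all the $Q_z$, then $s(A)\le s(A_0)$ for $A\supseteq A_0$, so every cube of $\mathcal L$ lies between some $Q_z$ and $A_0$. We claim that
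\begin{equation}\label{eq:leaves}
\sum_j\Lambda^{jp}\,\#\mathcal L_j\lesssim\sum_{A\in\mathcal L}s(A)^p\lesssim\E.
\end{equation}

The first inequality follows by summing a geometric series. For the second, define $k(A)$ by $\Lambda^{k(A)}<s(A)\le\Lambda^{k(A)+1}$. By minimality, $k(A')<k(A)$ whenever $A'\subsetneq A$ are both in $\mathcal L$. Split $\mathcal L$ according to the parity of $k(A)$, and let $\mathcal L'$ be either part. The $\mathcal L'$-children $A'$ of $A\in\mathcal L'$ satisfy $\|Z(A')\|_A\le s(A')\le s(A)/\Lambda$. They are disjoint, so
\[
\sum_{A'}\|Z(A')\|_A^p\le\Big(\frac{s(A)}\Lambda\Big)^{p-q}\sum_{A'}\|Z(A')\|_A^q\le\Lambda^{q-p}s(A)^p.
\]
By \eqref{eq:Psi} and the choice of $\Lambda$, it follows that $s(A)^p\lesssim\Psi_A(Z(A))-\sum_{A'}\Psi_A(Z(A'))$. Consequently
\[
\sum_{A\in\mathcal L'}s(A)^p\lesssim\sum_B\frac1{|B|^p}\int_{3B}\sum_{A\in\mathcal L',\,A\subseteq B}\Big(\rho_x(Z(A))^p-\sum_{A'}\rho_x(Z(A'))^p\Big)dx.
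\]
The inner sum telescopes to the sum of $\rho_x(Z(A))^p$ over the maximal $A\in\mathcal L'$ contained in $B$. This is at most $\rho_x(Z(B))^p$, so \eqref{eq:triple} gives \eqref{eq:leaves}.

Let $s_2(B)$ be the second largest value of $s$ on the $2^d$ children of $B$, counted with multiplicity. If $s_2(B)>\Lambda^j$, then two children of $B$ contain members of $\mathcal L_j$. A finite tree has fewer branching vertices than leaves, so there are at most $\#\mathcal L_j$ such cubes $B$. By \eqref{eq:leaves}, $\sum_Bs_2(B)^p\lesssim\E$.

Finally, let $Z^0(B)$ be the set of $z\in Z(B)$ such that $Q_z$ lies in no child of $B$. These sets are pairwise disjoint. Hence \eqref{eq:Psi}, superadditivity and \eqref{eq:triple} give $\sum_B\|Z^0(B)\|_B^p\lesssim\E$. If $\widehat A=B$, then $Y(A)$ is the union of $Z^0(B)$ and the sets $Z(A')$, where $A'$ runs over the other children of $B$. Since $\|\cdot\|_A\lesssim\|\cdot\|_B\le\|\cdot\|_{A'}$, we get
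\[
\min\{\|Y(A)\|_A,s(A)\}\lesssim\|Z^0(B)\|_B+s_2(B).
\]
Summing the $p$-th powers proves the lemma.
\end{proof}

\subsubsection{Chains along which the tails do not double}
For $\lambda\in2^{\mathbb Z}$ let
\[
\mathcal A_\lambda(x)=\{A\in\D:\lambda<a_A(x)\le2\lambda\}.
\]
By \eqref{eq:a} this is, for a.e. $x$, a finite chain of cubes containing $x$. Let $G_\lambda(m)$ be the set of those $x$ for which there are $A_1\supsetneq\dots\supsetneq A_m$ in $\mathcal A_\lambda(x)$ with
\begin{equation}\label{eq:stable}
\|u_{A_j}\|_{A_m}^p\le2\|u_{A_j}\|_{A_j}^p,\qquad j=1,\dots,m.
\end{equation}
The sets $G_\lambda(m)$ decrease with $m$.

\begin{lem}\label{lem:chains}
For every $m\ge1$ we have $\sum_\lambda\lambda^p|G_\lambda(m)|\lesssim2^{-md(p-1)}\E$.
\end{lem}

\begin{proof}
Let $I=\lceil4n^p\rceil$. For $m\le3I$ the estimate follows from \eqref{eq:a}, so assume that $L=m-3I\ge1$.

\emph{Step 1: reduction to three cubes and one seminorm.} Let $x\in G_\lambda(m)$, with chain $A_1,\dots,A_m$. For $1\le k\le I$ the formula
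\[
\sigma_k(v)^p=\|v\|_{A_{3k}}^p-\|v\|_{A_{3k-2}}^p=\sum_{A_{3k}\subseteq B\subsetneq A_{3k-2}}\frac{w_v(3B)}{|B|^p}
\]
defines a seminorm, and $\sum_k\sigma_k^p\le\|\cdot\|_{A_m}^p$. By Lemma \ref{lem:pigeon}, $\sigma_k^p\le\frac14\|\cdot\|_{A_m}^p$ for some $k$. Write $(A,A',A'')=(A_{3k-2},A_{3k-1},A_{3k})$. For $P\in\{A,A',A''\}$, \eqref{eq:stable} gives
\[
\|u_P\|_{A_m}^p\le2\|u_P\|_A^p+2\sigma_k(u_P)^p\le2\|u_P\|_A^p+\tfrac12\|u_P\|_{A_m}^p.
\]
Let $R$ be the $L$-th descendant of $A''$ that contains $x$. Then $R\supseteq A_m$, and so
\begin{equation}\label{eq:adm}
\|u_P\|_R^p\le4\|Y(P)\|_A^p,\qquad P\in\{A,A',A''\}.
\end{equation}

Condition \eqref{eq:adm} involves neither $x$ nor $\lambda$. Fix a quadruple $(A,A',A'',R)$ satisfying it. The sets $\{x\in R:A,A',A''\in\mathcal A_\lambda(x)\}$ are disjoint for different $\lambda$, so their total contribution to $\sum_\lambda\lambda^p|G_\lambda(m)|$ is at most
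\[
\min_P\int_Ra_P^p\le\min_P\frac{|R|^p\|u_P\|_R^p}{|P|^p}\le4|R|^p\min_P\frac{\|Y(P)\|_A^p}{|P|^p}.
\]
Summing over the $L$-th descendants $R$ of $A''$, we obtain
\[
\sum_\lambda\lambda^p|G_\lambda(m)|\lesssim2^{-Ld(p-1)}\sum_A\Sigma(A),\qquad
\Sigma(A)=\sum_{A''\subsetneq A'\subsetneq A}|A''|^p\min_{P\in\{A,A',A''\}}\frac{\|Y(P)\|_A^p}{|P|^p}.
\]
By Lemma \ref{lem:pack}, it remains to prove that $\Sigma(A)\lesssim\min\{\|Y(A)\|_A,\|Z(A)\|_A\}^p$.

\emph{Step 2: the estimate of $\Sigma(A)$.} Taking $P=A$ gives
\[
\Sigma(A)\le\|Y(A)\|_A^p\sum_{k\ge2}(k-1)2^{-kd(p-1)}\lesssim\|Y(A)\|_A^p.
\]
For the other bound, let $r=p/q>1$ and let $\mu(Y)=\|Y\|_A^q$, which is a measure on $Z$. Fix $A'$, and put $\alpha=\mu(Y(A'))$ and $\beta=\mu(Z(A'))$. The term corresponding to a $k$-th descendant $A''$ of $A'$ is at most
\[
\min\{2^{-kdq}\alpha,\ \mu(Y(A''))\}^r.
\]
There are $2^{kd}$ such descendants, and the numbers $\mu(Y(A''))$ add up to at most $2^d\beta$. So these terms add up to at most
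\[
\min\big\{2^{-kd(p-1)}\alpha^r,\ 2^d\,2^{-kd(p-q)}\alpha^{r-1}\beta\big\}.
\]
Summing over $k\ge1$, we see that the total contribution of $A'$ is
\[
\lesssim\alpha^{r-1}\min\{\alpha,\beta\}\lesssim(\alpha+\beta)^r-\alpha^r-\beta^r\le\Delta(\widehat{A'}),
\]
where
\[
\Delta(B)=\mu(Z(B))^r-\sum_{\widehat C=B}\mu(Z(C))^r.
\]
Here we used that $1-t^r-(1-t)^r\ge t-t^r\ge(1-2^{1-r})t$ for $0\le t\le\frac12$. The sum of $\Delta(B)$ over $B\subseteq A$ telescopes to $\mu(Z(A))^r$. Hence $\Sigma(A)\lesssim\|Z(A)\|_A^p$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop}}
Given a Carleson sequence on $\D$ and an integer $K\ge1$, let
\[
\nu_{\lambda,K}(x)=\#\{A\in\mathcal A_\lambda(x):N_A(x)>K\}.
\]
Both parts follow from the estimate
\begin{equation}\label{eq:count}
\sum_\lambda\lambda^p\int(\nu_{\lambda,K}-K)_+\lesssim e^{-\delta K/2}\E.
\end{equation}

To prove it, let $\Omega_A$ be the set of Lemma \ref{lem:local} for the cube $A$ and the vector $u_A$. Let $A_1\supsetneq\dots\supsetneq A_m$ be those cubes $A$ counted by $\nu_{\lambda,K}(x)$ for which $x\notin\Omega_A$. Since $N_{A_m}(x)>K$ and $x\notin\Omega_{A_j}$, they satisfy \eqref{eq:stable}. Thus $x\in G_\lambda(m)$ if $m\geq1$, and
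\[
(\nu_{\lambda,K}(x)-K)_+\le\sum_{A\in\mathcal A_\lambda(x)}\chi_{\Omega_A}(x)+\sum_{m>K}\chi_{G_\lambda(m)}(x).
\]
The first sum contributes at most $\sum_A\int_{\Omega_A}a_A^p\lesssim e^{-\delta K/2}\E$, by Lemma \ref{lem:local} and \eqref{eq:a}. The second contributes $\lesssim2^{-Kd(p-1)}\E\le e^{-\delta K/2}\E$, by Lemma \ref{lem:chains}. This proves \eqref{eq:count}. We also note that, by the definition of $N_A$,
\begin{equation}\label{eq:bottom}
\sum_{A\ni x:\ N_A(x)\le K}c_A\le K.
\end{equation}

(i) We have $a_A\le2^dt_{\widehat A}$. After replacing $(c_A)$ by $(c_{\widehat A}/2)$, which is again Carleson, we may therefore assume that $a_A^p\lesssim c_AF^p$. In particular $\mathcal A_\lambda(x)$ is empty unless $\lambda\lesssim F(x)$. By \eqref{eq:bottom},
\[
\sum_Aa_A^p\lesssim KF^p+\sum_\lambda\lambda^p\nu_{\lambda,K}\lesssim KF^p+\sum_\lambda\lambda^p(\nu_{\lambda,K}-K)_+.
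\]
By \eqref{eq:ta} and Jensen's inequality, $\sum_At_A^p\lesssim\sum_i\sum_Aa_{A,i}^p$. Integrating, using \eqref{eq:count} and taking the supremum over $\D$, we get
\[
\E\le cK\|F\|_p^p+ce^{-\delta K/2}\E,\qquad c=c_{n,d,p}.
\]
Since $\E<\infty$, the last term can be absorbed for some $K\simeq1/\delta\simeq\Gamma$.

(ii) Let $\Sp\subseteq\D$ and $c'_A=\sum_{Q\in\Sp,\,Q\supsetneq A}|A|/|Q|$. Since $\sum_{A\subseteq B}|A|^2\le2|B|^2$,
\[
\sum_{A\subseteq B}c'_A|A|\le2\sum_{Q\in\Sp,\,Q\subseteq B}|Q|+2\sum_{Q\supsetneq B}\frac{|B|^2}{|Q|}\lesssim|B|.
\]
So a fixed multiple $(c_A)$ of $(c'_A)$ is Carleson. By \eqref{eq:ta}, it suffices to estimate $\sum_Ac_Aa_A$.

Let $E_{\lambda,K}=\{x:\sum_{A\in\mathcal A_\lambda(x)}c_A>3K\}$ for $K\ge0$. Then
\[
\sum_Ac_Aa_A\le6\sum_{K\ge0}\sum_\lambda\lambda\chi_{E_{\lambda,K}}\le12\sum_{K\ge0}\Big(\sum_\lambda\lambda^p\chi_{E_{\lambda,K}}\Big)^{1/p}.
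\]
The term $K=0$ has norm $\lesssim\E^{1/p}$ by \eqref{eq:a}. For $K\ge1$, \eqref{eq:bottom} and $c_A\le1$ show that $\nu_{\lambda,K}>2K$ on $E_{\lambda,K}$. Hence \eqref{eq:count} gives
\[
\Big\|\sum_Ac_Aa_A\Big\|_p\lesssim\E^{1/p}\Big(1+\sum_{K\ge1}K^{-1/p}e^{-\delta K/(2p)}\Big)\lesssim\delta^{-1/p'}\E^{1/p}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:quant} for sparse and singular operators}
By Theorem \ref{thm:NPTV}, \eqref{eq:T} follows from \eqref{eq:sparse}. To prove \eqref{eq:sparse} we may assume that $\M_Wf\in L^p$. Since $\rho_x(\av f_Q)M\chi_Q(x)\lesssim\M_Wf(x)$, all averages of $f$ lie in $V$, and so $f\in V$ a.e. By monotone convergence we may also assume that $\Sp\subset\D$ is finite. Its cubes are then contained in some $Q_0\in\D$.

\subsubsection{A reduction to stopping families}
Let $\Sp$ be $\eta$-sparse, and let $\mathcal T$ be the finite family of dyadic subcubes of $Q_0$ that contain a cube of $\Sp$. We construct $\mathcal F\subseteq\mathcal T$, starting from $Q_0$. Given $Q\in\mathcal F$, write $f=\sum\gamma_iv_i$ by Lemma \ref{lem:auer} in $L^1(Q,dy/|Q|)$. The $\mathcal F$-children of $Q$ are the maximal $R\in\mathcal T$, $R\subsetneq Q$, such that
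\[
\sum_i\av{|\gamma_i|}_R>4n\qquad\text{or}\qquad\#\{P\in\Sp:R\subseteq P\subseteq Q\}>4/\eta.
\]
The cubes of each type have total measure at most $|Q|/4$, so $\mathcal F$ is $\frac12$-sparse.

If $R\in\mathcal T$ lies in $Q$ but in no $\mathcal F$-child of $Q$, then $\av{\rho(f)}_R\le4n\av{\rho(f)}_Q$ for all $\rho$. This applies in particular to the dyadic parents of the $\mathcal F$-children. Each point lies in at most $4/\eta$ such cubes $R$ from $\Sp$. Hence both sums in \eqref{eq:sparse} are controlled by the corresponding sums over $\mathcal F$.

We may therefore assume that $\Sp$ is finite and $\frac12$-sparse, that it has a largest cube $Q_0$, and that
\begin{equation}\label{eq:reg}
\av{\rho(f)}_R\lesssim\av{\rho(f)}_Q\qquad\text{for all }\rho\text{, whenever $R$ is an $\Sp$-child of }Q.
\end{equation}

\subsubsection{Proof of the estimates \eqref{eq:sparse}}
Take the configuration given by Theorem \ref{thm:disc}. Then $t_Q(x)\simeq\av{\rho_x(f)}_Q\chi_Q(x)$ for $Q\in\Sp$. Both estimates follow from Proposition \ref{prop} once the hypothesis of (i) is verified with $F$ a constant multiple of $\M_Wf$.

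For $B\in\D$, put $e_B=1$ if $B\supseteq Q_0$. Otherwise put $e_B=\sum_R(|R|/|B|)^q$, where $R$ runs over the maximal cubes of $\Sp$ contained in $B$. Then $e_B\le1$. Since $q>1$, every cube $J$ satisfies
\begin{equation}\label{eq:eB}
\sum_{B\subseteq J}e_B|B|\le2|J|+\sum_{R\in\Sp,\,R\subseteq J}|R|\sum_{B\supseteq R}\Big(\frac{|R|}{|B|}\Big)^{q-1}\lesssim|J|.
\end{equation}
We claim that
\begin{equation}\label{eq:env}
\rho_x(Z(B))^q\lesssim e_B\,|B|^q\,\M_Wf(x)^q,\qquad x\in3B.
\end{equation}
This is clear if $B\supseteq Q_0$. Otherwise $\rho_x(Z(B))^q\simeq\sum_R|R|^q\av{\rho_x(f)}_R^q$, with $R$ as above. Each such $R$ is an $\Sp$-child of some $Q\supsetneq B$. Then $x\in3Q$, and \eqref{eq:reg} gives $\av{\rho_x(f)}_R\lesssim\M_Wf(x)$. This proves \eqref{eq:env}.

Now let $A$ belong to an arbitrary lattice. Consider the cubes $B\in\D$ that meet $A$ and satisfy $|A|\le|B|<2^d|A|$. There are at most $2^d$ of them. They satisfy $A\subseteq3B$ and $B\subseteq5A$, and the sets $Z(B)$ cover $Z(A)$. Let $c_A$ be the sum of the corresponding $e_B$. Each $B$ occurs for boundedly many $A$, so by \eqref{eq:eB} a fixed multiple of $(c_A)$ is Carleson. By \eqref{eq:env},
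\[
t_A^p\lesssim c_A^{p/q}(\M_Wf)^p\lesssim c_A(\M_Wf)^p,
\]
as required. \qed

\subsubsection{Proof of Corollary \ref{cor}}
On $\mathbb C^{m+1}$, the seminorms $\rho_x(v)=w(x)^{1/p}\big|\sum_{k=0}^mv_kb(x)^k\big|$ come from a matrix weight of rank at most one, with $[W]_{C_p^{sc}}\le N$. Let $g_k=\binom mk(-b)^{m-k}f$. Then
\[
\rho_x(g(y))=w(x)^{1/p}|b(x)-b(y)|^m|f(y)|,\qquad\rho_x(Tg(x))=w(x)^{1/p}|T_b^mf(x)|.
\]
Now apply \eqref{eq:T} to $g$. \qed

\subsection{Proof of Theorem \ref{thm:quant} for $\M'_W$ and $\M^\#_W$}

\subsubsection{The estimate for $\M'_W$}
By the three lattice theorem and monotone convergence, we may restrict the supremum to the dyadic subcubes of a cube $Q_0$. Starting from $Q_0$, construct a $\frac12$-sparse family $\Sp$ as follows. Given $Q\in\Sp$, write $f=\sum\gamma_iv_i$ by Lemma \ref{lem:auer} in $L^1(Q,dy/|Q|)$, and put $h_Q=\sum_iw_{v_i}$. The $\Sp$-children of $Q$ are the maximal $R\subset Q$ with $\sum_i\av{|\gamma_i|}_R>4n$ or $\av{h_Q}_R>4\av{h_Q}_Q$.

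If $R\subseteq Q$ lies in none of them, then $\av{\rho_R(f)}_R^p\le(4n)^p\max_i\rho_R(v_i)^p\lesssim\av{h_Q}_Q$. Hence
\[
\|\M'_Wf\|_p^p\lesssim\sum_{Q\in\Sp}\int_Qh_Q\le n\sum_{Q\in\Sp}\int_Q\av{\rho_x(f)}_Q^p\,dx,
\]
and \eqref{eq:Mprime} follows from \eqref{eq:sparse}.

\subsubsection{The estimate for $\M^\#_W$}
We adapt Lerner's local oscillation decomposition \cite{Le1}. For a cube $Q$, apply Lemma \ref{lem:auer} with $r=\frac12$ to $f(y)-f(y')$ on $Q\times Q$ with normalized measure. The resulting vectors $v_{Q,i}$ satisfy
\begin{equation}\label{eq:osc}
\rho(v_{Q,i})\le4\av{\rho(f-c)^{1/2}}_Q^2\qquad\text{for all }c\in\Cn\text{ and all }\rho.
\end{equation}
Put $\omega_Q(\rho)=\sum_i\rho(v_{Q,i})$. By Fubini's theorem and Chebyshev's inequality applied to the $\gamma_i$, there are a vector $m_Q=f(y')$ and a set $H_Q\subset Q$ with $|H_Q|\le2^{-d-3}|Q|$ such that
\[
\rho(f(y)-m_Q)\lesssim\omega_Q(\rho)\qquad\text{for all }y\in Q\setminus H_Q\text{ and all }\rho.
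\]

Choose $Q_0\in\D$ containing the support of $f$, and so large that $f=0$ on half of it. Then $\rho(m_{Q_0})\lesssim\omega_{Q_0}(\rho)$. Starting from $Q_0$, let the $\Sp$-children of $Q$ be the maximal $R\subset Q$ with $|R\cap H_Q|>2^{-d-2}|R|$. They cover $H_Q$ up to a null set, and their complement $E_Q$ in $Q$ satisfies $|E_Q|\ge|Q|/2$. Also $|R\cap H_Q|\le|R|/4$, so $R$ has a point outside $H_Q\cup H_R$, and $\rho(m_R-m_Q)\lesssim\omega_Q(\rho)+\omega_R(\rho)$. Telescoping, we get for a.e. $x$
\[
\rho_x(f(x))\lesssim\sum_{Q\in\Sp}\omega_Q(\rho_x)\chi_Q(x)\le2\sum_i\sum_{Q\in\Sp}\av{\rho_x(g_i)}_Q\chi_Q(x),\qquad g_i=\sum_{Q\in\Sp}v_{Q,i}\chi_{E_Q}\in L_c^\infty.
\]

Let $B\in\D$ and $x\in3B$. By \eqref{eq:osc} and the $L^2$ boundedness of $M$,
\[
\int_B\rho_x(g_i)\le4\int_BM\big(\rho_x(f-\av f_{3B})^{1/2}\chi_B\big)^2+|B|\sup_{Q\in\Sp,\,Q\supsetneq B}\rho_x(v_{Q,i})\lesssim|B|\,\M_W^\#f(x).
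\]
Hence $\M_Wg_i\lesssim\M_W^\#f$, and \eqref{eq:FS} follows from \eqref{eq:sparse}.

\subsubsection{Sharpness}
Let $d=n=1$ and $W=w=|x|^{\tau-1}$ with $\tau>0$ small, so that $\Gamma\lesssim1/\tau$. Let $\varphi=\chi_{[0,1]}$ and $\psi=\min\{\log^+(1/|x|),1/\tau\}$. Then $\psi^\#\lesssim M\varphi$ and $\|M\varphi\|_{L^p(w)}\simeq\tau^{-1/p}$. On the other hand, $\|H\varphi\|_{L^p(w)}$ and $\|\psi\|_{L^p(w)}$ are $\gtrsim\tau^{-1-1/p}$, and $\|\M'_W\varphi\|_p\gtrsim\tau^{-2/p}$. This completes the proof of Theorem \ref{thm:quant}. \qed

\subsection{Proof of Theorem \ref{thm:char}}
By Theorem \ref{thm:quant}, (a) implies the other statements, and (b) implies (c). For the converse implications, fix $v$, put $w=w_v$, and test on $f=\varphi v$ with $\varphi$ scalar. The argument is essentially that of \cite{Sa,Ya}; we include it to show that the constants do not depend on $v$. Here they may depend on the constant in the assumed inequality.

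If (e) holds, take $\varphi=\chi_Q$. Then $(\M'_Wf)^p\ge M(w\chi_Q)$ on $Q$ and $(\M_Wf)^p=(M\chi_Q)^pw$, which gives (a).

For $E\subseteq Q$ with $|E|>0$, let $\varphi=\log^+\big(\frac{|Q|}{|E|}M\chi_E\big)$. This function is bounded, vanishes outside $3Q$, and equals $\log\frac{|Q|}{|E|}$ a.e. on $E$. It satisfies $\int\varphi\lesssim|Q|$, and $\|\varphi\|_{BMO}\lesssim1$ by \cite{CR}. Thus $\varphi^\#\lesssim M\chi_Q$, and (d) gives
\begin{equation}\label{eq:log}
w(E)\log^p\frac{e|Q|}{|E|}\lesssim\int(M\chi_Q)^pw.
\end{equation}

If (c) holds, use \cite{FS} to write $\varphi=\psi_0+\sum_jR_j\psi_j$ modulo constants, with $\|\psi_j\|_\infty\lesssim1$. On $Q$ the function $\varphi-\sum_jR_j(\psi_j\chi_{3Q})$ differs from a constant by $O(1)$. Averaging over $Q$ shows that this constant is $O(1)$ as well. Since $M(\psi_j\chi_{3Q})\lesssim M\chi_Q$, we obtain \eqref{eq:log} again.

Finally, by the rearrangement inequality $(Mg)^*(t)\lesssim\frac1t\int_0^tg^*$, by \eqref{eq:log}, and because $p>1$,
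\[
\int_QM(w\chi_Q)\lesssim\int_0^{|Q|}\sup_{E\subseteq Q,\,|E|=t}w(E)\,\frac{dt}t\lesssim\int(M\chi_Q)^pw.
\]
This is (a). \qed

\subsection{Proof of Theorem \ref{thm:dim}}
In this proof the implicit constants depend only on $p$. Choose integers $k_K,k_{K-1},\dots,k_1$, in this order, with
\begin{equation}\label{eq:kj}
k_j\ge K^{2p}\,2^{p\sum_{l>j}(k_l+1)}.
\end{equation}
We build a tree of intervals whose generation $0$ is $[0,1)$. If $P=[z,z+r)$ has generation $j-1<K$, its children are the third quarters of the intervals
\[
L_{P,i}=[z,z+2^{1-i}r),\qquad i=1,\dots,k_j.
\]
The fourth quarters of all the $L_{P,i}$ are pairwise disjoint, so these intervals form a $\frac14$-sparse family $\Sp$. Let $f_P$ be the multiple of $\chi_{[z,z+2^{-k_j-1}r)}$ with integral $1$. If $x$ lies in a child $P'$ of $P$ and $f_P(y)\ne0$, then
\begin{equation}\label{eq:dist}
|P'|\le x-y\le3|P'|.
\end{equation}

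For $P$ of generation $j$ put $\mu(P)=(k_1\cdots k_j)^{-1}$. Let $h_j=\sum_P(\mu(P)/|P|)^{1/p}\chi_P$, summed over generation $j$, so that $\|h_j\|_p=1$. We index the coordinates by the intervals $P$ of generation less than $K$, and set $f=(f_P)$ and $W=\operatorname{diag}(g_P^p)$, where
\[
g_P=g_P^1+g_P^2,\qquad g_P^1=h_K\sum_{P'\text{ child of }P}|P'|\chi_{P'},\qquad g_P^2=K^{-1}\mu(P)^{1/p}|P|^{1/p'}\chi_{\R\setminus3P}.
\]

\emph{The lower bounds.} At a point where $h_K\ne0$, exactly $K$ of the functions $g_P^1$ are nonzero. By \eqref{eq:dist}, $|W^{1/p}Hf|\gtrsim\sqrt K\,h_K$. Likewise $\sum_{L\in\Sp}\av{\rho_x(f)}_L\chi_L(x)\ge Kh_K(x)/4$.

\emph{The maximal function.} Let $I$ be an interval containing $x$. By \eqref{eq:dist}, a child $P'\ni x$ of $P$ contributes to $\sum_Pg_P^1(x)\av{f_P}_I$ only if $|P'|\le|I|$. These lengths decrease geometrically, so the sum is at most $2h_K(x)$. If $g_P^2(x)\av{f_P}_I\ne0$ and $P$ has generation $j$, then $P\subseteq3I$ and $g_P^2(x)=K^{-1}\int_Ph_j$. Therefore
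\[
\M_Wf\le2h_K+\frac3K\sum_{j<K}Mh_j,\qquad\text{and so}\qquad\|\M_Wf\|_p\lesssim1.
\]

\emph{The $C_p^{sc}$ constant.} Let $x\in I$, and write $\|g\|_{(I)}^p=|I|^{-1}\int(M\chi_I)^pg^p$. If $g_P^2(x)\ne0$, then $g_P^2$ is constant on a half line containing $x$, so $g_P^2(x)\le3\av{g_P}_{3I}$.

Suppose now that $g_P^1(x)\ne0$. Then $x\in J\subseteq P'$, where $J$ has generation $K$ and $P'$ is a child of $P$, and $g_P^1$ is constant on $J$. If $|J|\ge|I|$, then again $g_P^1(x)\le3\av{g_P}_{3I}$. If $|J|<|I|$, then \eqref{eq:kj} gives $\mu(J)/\mu(P)\le K^{-2p}(|J|/|P'|)^p$. Hence
\[
g_P^1(x)=|P'|\Big(\frac{\mu(J)}{|J|}\Big)^{1/p}\le K^{-2}\mu(P)^{1/p}\min\{|I|,|P|\}^{1/p'}\lesssim K^{-1}\|g_P^2\|_{(I)},
\]
where the last step uses that $I$ meets $P$. This case occurs for at most $K$ indices $P$. By Minkowski's inequality, for every $v$,
\[
\rho_x(v)\lesssim\Big(\sum_P|v_P|^2\av{g_P}_{3I}^2\Big)^{1/2}+\max_P|v_P|\,\|g_P\|_{(I)}\lesssim\big\|w_v^{1/p}\big\|_{(I)}.
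\]
Thus $\sup_Iw_v\lesssim|I|^{-1}\int(M\chi_I)^pw_v$, and $[W]_{C_p^{sc}}\lesssim1$. \qed

\end{document}
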